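\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ga}{\gamma}

\title[Lyapunov estimate for a damped chain of rotators]{A short proof of the Lyapunov estimate for a chain of rotators with degenerate damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a chain of $N$ rotators with energy $H$ and friction at one end, Dymov, Lokutsievskiy and Sarychev found an explicit function $W\asymp H^{2N-1}$ whose derivative along the flow is at most $-H+C$. We give a short proof of their theorem, for the same function and the same class of potentials. In terms of momenta and forces the equations of motion are tridiagonal, and one weighted norm controls all the error terms at once. The same estimate shows that their lower bound for the energy dissipation holds already from times $H^{-1/2}$, instead of $H^{2N-7/2}$.
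\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}

Consider $N\ge2$ rotators with angles $q\in\T^N$, momenta $p\in\R^N$ and energy
\[
H(p,q)=\sum_{j=1}^N\frac{p_j^2}{2}+\sum_{j=1}^{N-1}V_j(q_j-q_{j+1}).
\]
Friction acts on the first rotator only:
\begin{equation}\label{eq}
\dot q_j=p_j,\qquad \dot p_j=-\partial_{q_j}H-\delta_{1j}p_1,\qquad 1\le j\le N.
\end{equation}
Writing $L$ for the Lie derivative along \eqref{eq}, we have $LH=-p_1^2$. So the energy never grows, but this identity gives no rate of decay, since $p_1$ may vanish at any energy.

Dymov, Lokutsievskiy and Sarychev \cite[Theorem~3.1]{DLS} obtained a rate by adding $2N-2$ explicit correctors to a multiple of $H^{2N-1}$. For non-degenerate potentials the resulting function $W\asymp H^{2N-1}$ satisfies
\[
LW\le -H+C_1\le -C_2W^{1/(2N-1)}+C_1 .
\]
From this they deduced that the energy $H_t$ at time $t$ obeys
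\begin{equation}\label{decay_intro}
H_t\le H_0-\kappa\,t\,H_0^{-(2N-3)}
\end{equation}
with some $\kappa>0$, when $H_0$ is large and $H_0^{2N-7/2}\ll t\ll H_0^{2N-2}$.

Our purpose is to give a simpler proof of their theorem, which we state as Theorem~\ref{t:main}. The original proof, the only one we know of, treats two kinds of correctors separately, by Young's inequalities with auxiliary parameters. It then sorts the terms of $LW$ into four sums, whose signs are checked one by one. We instead arrange the momenta and the forces in a single sequence $z_0,\dots,z_{2N-2}$. The derivative of the $k$-th corrector is then bounded below by a positive multiple of $z_k^2$, up to terms containing a factor $z_{k-1}$ or $z_{k-2}$. In a suitable weighted norm such a factor is small. One estimate therefore covers all the correctors, and it remains to sum over $k$.

The argument also gives an explicit condition on the coefficients of $W$, and shows that $LW<0$ at every point other than an equilibrium. Moreover, it contains a free scale parameter. Letting this parameter depend on time, in Corollary~\ref{c:decay} we extend \eqref{decay_intro} to the range $H_0^{-1/2}\le t\le H_0^{2N-2}$.

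The function $W$, and the way in which non-degeneracy is used, are due to \cite{DLS}, where they are derived from the method of Matrosov, Malisoff and Mazenc \cite{MM}. Our other ingredients have precedents as well. For the harmonic chain the variables $z_k$ go back to Schr\"odinger \cite{Sch}. Hierarchies of cross terms with widely separated coefficients are standard in hypocoercivity, see Villani \cite{Vil} and Beauchard and Zuazua \cite{BZ}, and time-dependent weights were used in that context by H\'erau \cite{Her}. The proofs below rely on no result from these works.

The first bound of the form \eqref{decay_intro} is due to Cuneo, Eckmann and Wayne \cite{CEW}, who used normal forms. They assumed that the potentials are trigonometric polynomials and that a single rotator is fast. When the fast rotator is the last one, they obtained \eqref{decay_intro} for $t\sim H_0^{(2N-3)/2}$, and their numerics indicate that the exponent $2N-3$ is sharp. Corollary~\ref{c:decay} covers this time scale for all initial data of large energy.

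\subsection{Motivation: mixing in chains}

Estimates of this kind are of interest for chains coupled to heat baths at both ends, where convergence to a stationary state depends on how fast a high energy can be dissipated. Such convergence was proved for three and four rotators in \cite{CEP,CE}. As explained in \cite[Section~5]{DLS}, $W$ is not a Lyapunov function for the stochastic system, and our results concern only the deterministic one.

\subsection{Organization of the text}

Section~\ref{s:state} defines $W$ and states the results. The theorem is proved in Section~\ref{s:proof} and the corollary in Section~\ref{s:cor}.

\section{Chain of rotators}

\subsection{Lyapunov function and energy decay rate}\label{s:state}

We work under the hypothesis of \cite{DLS}.

\begin{asmp}\label{asum}
Each $V_j$ belongs to $C^3(\T)$, and $V_j'$, $V_j''$ have no common zero. The potentials are normalized by $V_j\ge1$, so that $H\ge1$.
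\end{asmp}

Put $n:=2N-2$ and $\ga:=n+1=2N-1$. For $1\le j\le N-1$ define the forces and the correctors
\[
\xi_j:=-V_j'(q_j-q_{j+1}),\qquad f_{2j-1}:=p_j\xi_j,\qquad f_{2j}:=\xi_j\,L\xi_j .
\]
The function introduced in \cite{DLS} is
\begin{equation}\label{W}
W:=a_0H^{n+1}-\sum_{k=1}^{n}a_kH^{n-k}f_k ,
\end{equation}
with constant coefficients $a_k$. A $C^1$-smooth function is called a \emph{strict Lyapunov function outside a compact set} if its sublevel sets are compact and its Lie derivative is negative outside one of them.

\begin{thm}\label{t:main}
Let $N\ge2$ and let Assumption~\ref{asum} hold. There is $K\ge2$, depending only on $N$ and the potentials, with the following property. If
\begin{equation}\label{a}
a_n\ge K\qquad\text{and}\qquad a_{k-1}\ge Ka_k^2\quad\text{for }1\le k\le n,
\end{equation}
then on the whole phase space
\begin{gather}
\tfrac12a_0H^{\ga}\le W\le\tfrac32a_0H^{\ga},\label{HWH}\\
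LW\le-|p|^2-|\xi|^2\le-H+C_1\le-C_2W^{1/\ga}+C_1,\label{LW}
\end{gather}
where $C_1=\sum_j\max V_j$ and $C_2=(2a_0)^{-1/\ga}$. In particular, $W$ is a strict Lyapunov function outside a compact set.
\end{thm}

\begin{rem}
In \cite{DLS} the numbers $a_n$ and $a_{k-1}-a_k$ are required to be sufficiently large and are chosen iteratively, so the threshold for $a_{k-1}$ depends on $a_k,\dots,a_n$. Condition \eqref{a} makes these thresholds explicit. Some such dependence is necessary. Indeed, for $N=2$ and $V_1=2-\cos$, at the points with $p_1=0$ and $q_1-q_2=\pi/2$ one finds $LW=(a_2-a_1/2)p_2^2-2a_1$, which is unbounded above if $a_1<2a_2$.
\end{rem}

Solutions of \eqref{eq} exist for all $t\ge0$, since they stay in the compact set $\{H\le H_0\}$. Let $H_t$ and $W_t$ be the values of $H$ and $W$ along a solution. The next statement contains \cite[Corollary~3.2]{DLS}. Its second part follows from an inequality obtained in the proof of the theorem.

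\begin{cor}\label{c:decay}
Under the assumptions of Theorem~\ref{t:main} there is $\kappa>0$ such that every solution with $H_0\ge4C_1$ satisfies
\begin{align}
W_t&\le W_0-\kappa\,t\,W_0^{1/\ga}&&\text{for}\quad 0\le t\le H_0^{2N-2},\label{Wt}\\
H_t&\le H_0-\kappa\,t\,H_0^{-(2N-3)}&&\text{for}\quad H_0^{-1/2}\le t\le H_0^{2N-2}.\label{Ht}
\end{align}
\end{cor}

\subsection{Proof of the theorem}\label{s:proof}

The constants $c$, $C$ and those implied in $O(\cdot)$ depend only on $N$ and the potentials. Note that $a_0\ge\dots\ge a_n\ge K$ by \eqref{a}.

\smallskip
\noindent{\it Step 1.} List the momenta and the forces in their order along the chain:
\[
z=(z_0,\dots,z_n):=(p_1,\xi_1,p_2,\dots,\xi_{N-1},p_N),\qquad z_{-1}:=z_0,\quad z_{n+1}:=0 .
\]
Put $b_k:=1$ for even $k$ and $b_{2j-1}:=V_j''(q_j-q_{j+1})$. Then \eqref{eq} gives
\begin{equation}\label{tri}
Lz_k=b_k(z_{k+1}-z_{k-1}),\qquad 0\le k\le n .
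\end{equation}
Fix a point $(p,q)$ and any number $h\ge\sqrt{H(p,q)}$, so that $h\ge1$ and $|p|\le2h$. By Assumption~\ref{asum} and the compactness of $\T$, for some $0<c\le1$,
\begin{equation}\label{b}
b_k=O(1),\qquad Lb_k=O(h),\qquad z_k=O(h),\qquad b_k^2+|z_k|\ge c .
\end{equation}
We measure $z$ in the weighted norm
\[
E:=\Big(\sum_{k=0}^na_kh^{-2k}z_k^2\Big)^{1/2}.
\]
The weights decrease with $k$, so for $0\le k\le n$
\begin{equation}\label{z}
|z_i|\le a_k^{-1/2}h^kE\qquad\text{whenever}\quad -1\le i\le k .
\end{equation}
In particular $z_k=O(h^kE)$. By \eqref{tri} and \eqref{b} it follows that $Lz_k=O(h^{k+1}E)$ and, for odd $k$,
\[
L^2z_k=(z_{k+1}-z_{k-1})Lb_k+b_k(Lz_{k+1}-Lz_{k-1})=O(h^{k+2}E).
\]

\smallskip
\noindent{\it Step 2.} Let $1\le k\le n$. We have $f_k=z_{k-1}g_k$, where $g_k=z_k$ for odd $k$ and $g_k=Lz_{k-1}$ for even $k$. In both cases $g_k=O(h^kE)$ and $Lg_k=O(h^{k+1}E)$ by Step~1, and each of $g_k$, $Lz_{k-1}$ equals $b_{k-1}z_k+O(|z_{k-2}|)$. Hence, with $R_k:=(|z_{k-1}|+|z_{k-2}|)\,h^{k+1}E$,
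\[
Lf_k=g_k\,Lz_{k-1}+z_{k-1}\,Lg_k=b_{k-1}^2z_k^2+O(R_k),\qquad hf_k=O(R_k).
\]
By \eqref{b}, $b_{k-1}^2\ge c-|z_{k-1}|$ and $z_k^2=O(h\cdot h^kE)$, so $b_{k-1}^2z_k^2\ge cz_k^2-CR_k$. Since $R_k\le2a_{k-1}^{-1/2}h^{2k}E^2$ by \eqref{z}, we obtain
\begin{equation}\label{fk}
Lf_k-2nh|f_k|\ge cz_k^2-Ca_{k-1}^{-1/2}h^{2k}E^2 .
\end{equation}

\smallskip
\noindent{\it Step 3.} Multiply \eqref{fk} by $a_kh^{-2k}$ and sum over $k$. By \eqref{a} we have $a_ka_{k-1}^{-1/2}\le K^{-1/2}$ and $E^2\ge Kh^{-2n}|z|^2$. So for large $K$
\begin{equation}\label{key}
a_0p_1^2+\sum_{k=1}^na_kh^{-2k}\big(Lf_k-2nh|f_k|\big)\ge\big(c-CnK^{-1/2}\big)E^2\ge h^{-2n}|z|^2 .
\end{equation}
Now take $h=\sqrt H$. Since $-LH=p_1^2\le2H$, we have $|L(H^{n-k})|\le2nH^{n-k}$, and \eqref{W}, \eqref{key} give
\[
-LW\ge H^n\Big(a_0p_1^2+\sum_{k=1}^na_kH^{-k}\big(Lf_k-2n|f_k|\big)\Big)\ge|z|^2\ge\frac{|p|^2}2\ge H-C_1 .
\]
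Finally, $f_k=O(\sqrt H)$ and $a_k\le a_0/K$ for $k\ge1$, so \eqref{HWH} holds for large $K$. It implies the last inequality in \eqref{LW} and the compactness of the sublevel sets of $W$. The function $W$ is $C^1$-smooth because $V_j\in C^3$, and $LW<0$ where $W>(C_1/C_2)^{\ga}$. \qed

\subsection{Proof of the corollary}\label{s:cor}

We prove the estimates at a time $0<T\le H_0^n$. Suppose first that $H_T<H_0/2$. By \eqref{HWH} we have $W_T\le W_0/2$, as $\ga\ge3$, and $H_0^{\ga}\le W_0$, as $a_0\ge2$. Thus $TW_0^{1/\ga}\le W_0$ and $TH_0^{1-n}\le H_0$, so both estimates hold for any $\kappa\le1/2$.

Suppose now that $H_T\ge H_0/2$. Then $|z|^2\ge H_t-C_1\ge H_0/4$ on $[0,T]$. By \eqref{LW},
\[
W_T\le W_0-TH_0/4\le W_0-C_2TW_0^{1/\ga}/4,
\]
which is \eqref{Wt}. To get \eqref{Ht}, for $0<t<T$ we put
\[
h(t):=\sqrt{H_0}+\frac1t+\frac1{T-t},\qquad G(t):=\sum_{k=1}^na_kh(t)^{-2k}f_k\big(p(t),q(t)\big).
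\]
Then $h\ge\sqrt{H_t}$ and $|\dot h|\le h^2$, so \eqref{key} yields $a_0p_1^2+\dot G\ge h^{-2n}|z|^2$. The function $G$ tends to zero at both ends of $(0,T)$. If $T\ge H_0^{-1/2}$, then $h\le7\sqrt{H_0}$ on $[T/3,2T/3]$. Therefore
\[
a_0(H_0-H_T)=a_0\int_0^Tp_1^2\,dt\ge\int_0^Th^{-2n}|z|^2\,dt\ge\frac T3\,(49H_0)^{-n}\,\frac{H_0}4 .
\]
Since $n-1=2N-3$, this is \eqref{Ht}. \qed

\begin{rem}
The lower limit $H_0^{-1/2}$ in \eqref{Ht} has the right order. Take initial data with $z_0=\dots=z_{n-1}=0$: only the last rotator moves, and each $q_j-q_{j+1}$ is a critical point of $V_j$. Integrating \eqref{tri}, we get $z_k=O(\sqrt{H_0}\,t^m)$ for $k\le n-m$, by induction on $m=0,\dots,n$. Hence $p_1=O(\sqrt{H_0}\,t^n)$ and $H_0-H_t=O(H_0t^{2n+1})$, which is incompatible with \eqref{Ht} for $0<t\ll H_0^{-1/2}$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BZ} K. Beauchard, E. Zuazua, \emph{Large time asymptotics for partially dissipative hyperbolic systems}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 177--227.

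\bibitem{CE} N. Cuneo, J.-P. Eckmann, \emph{Non-equilibrium steady states for chains of four rotors}, Comm. Math. Phys. \textbf{345} (2016), 185--221.

\bibitem{CEP} N. Cuneo, J.-P. Eckmann, C. Poquet, \emph{Non-equilibrium steady state and subgeometric ergodicity for a chain of three coupled rotors}, Nonlinearity \textbf{28} (2015), 2397--2421.

\bibitem{CEW} N. Cuneo, J.-P. Eckmann, C. E. Wayne, \emph{Energy dissipation in Hamiltonian chains of rotators}, Nonlinearity \textbf{30} (2017), R81--R117; arXiv:1702.06464.

\bibitem{DLS} A. V. Dymov, L. V. Lokutsievskiy, A. V. Sarychev, \emph{Strict Lyapunov functions and energy decay in Hamiltonian chains with degenerate damping}, Trudy Mat. Inst. Steklova \textbf{327} (2024), 87--105; arXiv:2406.19499. Numbering refers to the arXiv version.

\bibitem{Her} F. H\'erau, \emph{Short and long time behavior of the Fokker--Planck equation in a confining potential and applications}, J. Funct. Anal. \textbf{244} (2007), 95--118.

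\bibitem{MM} M. Malisoff, F. Mazenc, \emph{Constructions of Strict Lyapunov Functions}, Springer, London, 2009.

\bibitem{Sch} E. Schr\"odinger, \emph{Zur Dynamik elastisch gekoppelter Punktsysteme}, Ann. Phys. \textbf{44} (1914), 916--934.

\bibitem{Vil} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~950.

\end{thebibliography}

\end{document}
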